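# The Compressible Ising Spin Glass: Freezing at Every Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simplified model of the compressible Ising spin glass predicts that the spin-glass transition disappears above a critical spin-lattice coupling. This paper treats the underlying spring model without that simplification, in the limit of harmonic elasticity. For Gaussian bonds, and for $\pm J$ bonds with arbitrarily small Gaussian broadening, there is no critical coupling. In every dimension $d\ge2$ and at every coupling $\mu>0$, the spin-glass susceptibility diverges and the entropy vanishes as $T\to0$. For unbroadened $\pm J$ bonds on the square lattice, the point-to-set length is proved to diverge at every coupling. The simplified model is also reduced exactly to the rigid spin glass. Its own critical coupling exceeds the value previously proposed whenever the rigid model orders at positive temperature.

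## I. INTRODUCTION

The Edwards-Anderson spin glass [1] is believed to order at positive temperature in three dimensions and at zero temperature in two [2,3]. In both cases the transition is identified by a divergence of the spin-glass susceptibility $\chi_{\rm sg}$. A system with no transition at any temperature should therefore have bounded $\chi_{\rm sg}$, and bounded static lengths, all the way to $T=0$.

Coupling to the lattice can change a magnetic transition, and for ferromagnets the outcome depends on whether the lattice resists shear [4,5]. Less is known for spin glasses. There are replica calculations for mean-field models [6,7], and simulations of a Heisenberg pyrochlore find that local distortions raise the freezing temperature [8].

For the short-range Ising spin glass, the closest work is that of Marshall, Chakraborty, and Nagel [9] and of Marshall [10]. They simulated $\pm J$ spins on a square network of springs at constant volume, and found the mean elastic energy to be quadratic in the spin energy $E_0$. For $N$ spins this suggested the simplified Hamiltonian

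$$
\mathcal H_{\rm approx}=E_0+\frac{\nu}{N}E_0^2 . \tag{1}
$$

From it they predicted that no transition survives above $\nu^*=1/(2|e_{\rm gnd}|)$, where $e_{\rm gnd}$ is the ground-state energy per spin of the rigid model. They expected the same in three dimensions [9,10] and for Gaussian bonds [9]. To my knowledge, the prediction has not been tested analytically in the spring model itself.

This paper establishes three results.

1. With Gaussian or broadened $\pm J$ bonds, the harmonic spring model has no critical coupling in any $d\ge2$. The susceptibility obeys a lower bound that diverges as $T\to0$ and becomes stronger as the coupling increases.
2. With exactly the bonds and springs of Refs. [9,10], the point-to-set length diverges as $T/\mu\to0$.
3. Equation (1) does have a critical coupling, but it is set by the energy of the rigid model at its transition and not by $e_{\rm gnd}$.

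Section II defines the model. Section III eliminates the lattice and derives two properties of the resulting interaction. The first two results are proved in Sec. IV and the third in Sec. V. Section VI discusses what remains open.

## II. THE MODEL

Spins $S_i=\pm1$ occupy a periodic hypercubic lattice with $N=L^d$ sites and $n=dN$ nearest-neighbor bonds. For a bond $b=\langle i,j\rangle$, write $\sigma_b=S_iS_j$ and $\tau_b=J_b\sigma_b$, so that $E_0=-\sum_b\tau_b$. The Hamiltonian of Refs. [9,10] is

$$
\mathcal H=E_0+\alpha\sum_b\tau_b\,(r_b-r_0)+U_{\rm lattice}, \tag{2}
$$

where $r_b$ is the bond length. Springs of stiffness $k$ join nearest neighbors, and springs of stiffness $\kappa k$, with $\kappa>0$, lie along both diagonals of every elementary square. References [9,10] have $d=2$ and $\kappa=1$. In units where $J=1$, the coupling is $\mu=\alpha^2/k$.

Throughout, I take the harmonic limit $\alpha/(kr_0)\to0$ at fixed $\mu$. The spring extensions are then linear in the displacements $u_i$. Let $Bu$ list the nearest-neighbor extensions $e_a\cdot(u_{i+e_a}-u_i)$. Let $B'u$ list the diagonal extensions $v\cdot(u_{i+v}-u_i)/\sqrt2$, where $v=e_a\pm e_{a'}$. Then

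$$
\mathcal H=E_0+\alpha\,\tau\cdot Bu+\frac k2\,u\cdot Du,\qquad D=B^TB+\kappa B'^TB' . \tag{3}
$$

The bonds are

$$
J_b=J_b^0+w\,g_b,\qquad 0\le w\le1, \tag{4}
$$

with independent standard Gaussian $g_b$. The $J^0_b$ are either independent fair signs or all zero. This covers the $\pm J$ model ($w=0$), its broadened versions, and the Gaussian model ($J^0=0$, $w=1$).

Thermal averages at temperature $T=1/\beta$ are written $\langle\cdot\rangle$, and disorder averages $\mathbb E$. Define

$$
Q(r)=\mathbb E\langle S_0S_r\rangle^2,\qquad \chi_{\rm sg}=\sum_rQ(r). \tag{5}
$$

Gauge invariance gives $\mathbb E\langle S_0S_r\rangle=0$ for $r\ne0$, so growth of $Q$ reflects glassy correlations. The limit $L\to\infty$ is always taken before $T\to0$.

## III. CALCULATION DETAILS

### A. Elimination of the Lattice

As usual for a harmonic solid [5], the displacements can be removed exactly. Minimizing over $u$, as in Ref. [10], and integrating over $u$ give the same spin Hamiltonian up to a constant:

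$$
H(S)=E_0-\frac\mu2\,\tau\cdot G\tau,\qquad G=BD^{-1}B^T. \tag{6}
$$

The inverse is taken orthogonally to uniform translations, which are the only zero modes of $D$. Because $\tau\cdot G\tau=\max_u(2\tau\cdot Bu-u\cdot Du)$ and $D\ge B^TB$,

$$
0\le G\le1 . \tag{7}
$$

At constant volume $\sum_b(Bu)_b=0$, so each row of $G$ sums to zero.

In Fourier space the diagonal and off-diagonal entries of $D$ are

$$
D_{aa}=2(1-\cos q_a)+2\kappa\sum_{a'\ne a}(1-\cos q_a\cos q_{a'}),\qquad
D_{aa'}=2\kappa\sin q_a\sin q_{a'} . \tag{8}
$$

The transform $\hat G(q)$ is bounded by Eq. (7) and continuous for $q\neq0$. Each entry of $G$ is thus a Riemann sum that converges as $L\to\infty$.

### B. Coupling of Adjacent Bonds

By lattice symmetry, $G_{bb'}$ has a single value, $-\gamma_L$, on all pairs of perpendicular bonds that share a site. Its limit $\gamma=\lim_L\gamma_L$ is strictly positive.

To see this, place bond variables at the bond midpoints, so that $\hat B={\rm diag}\,[2i\sin(q_a/2)]$, and put $c_a=\cos(q_a/2)$. When no component of $q$ vanishes, Eq. (8) gives

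$$
\hat G^{-1}={\rm diag}(\zeta_a)+2\kappa\,cc^T,\qquad
\zeta_a=1+\kappa\Big[\sum_{a'\ne a}\frac{1-\cos q_a\cos q_{a'}}{1-\cos q_a}-(1+\cos q_a)\Big].
$$

Since $2(1-xy)\ge1-x^2$ for $|y|\le1$, each term in the sum is at least $(1+\cos q_a)/2$. Hence $\zeta_a\ge1$ when $d\ge3$.

Inverting a diagonal matrix plus a rank-one matrix gives

$$
\hat G_{12}=-2\kappa\,c_1c_2\,\det\hat G\,\prod_{a>2}\zeta_a ,
$$

where the product is empty for $d=2$. This expression is even in each $q_a$, and the two midpoints differ by $(e_1-e_2)/2$. Therefore

$$
\gamma=2\kappa\int\frac{d^dq}{(2\pi)^d}\;c_1^2c_2^2\,\det\hat G\,\prod_{a>2}\zeta_a\;>\;0 . \tag{9}
$$

### C. Coupling of Distant Clusters

This subsection is needed only for unbroadened bonds, and it assumes $d=2$ and $\kappa=1$. Let $t$ be a nonzero function on finitely many bonds, with values in $\{0,\pm1\}$. Let $t^{(r)}$ be its translate by $r$, and set

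$$
W(r)=\lim_{L\to\infty}t\cdot G\,t^{(r)} .
$$

A pattern $t$ may have many vanishing multipole moments. The following lemma shows that its long-range elastic interaction never cancels completely.

**Lemma.** *For every such $t$ there are a lattice vector $v\ne0$, an integer $\ell\ge2$, and $c>0$ such that*

$$
W(mv)\ge c\,m^{-\ell}\qquad(m=1,2,\dots). \tag{10}
$$

*Proof.* Put $z_a=e^{iq_a}$ and $p_a=z_a+z_a^{-1}$, and let a bar denote $z_a\to z_a^{-1}$. The force $B^Tt$ has a transform $f=(f_1,f_2)$ whose components are Laurent polynomials with integer coefficients. The transform of $W$ is

$$
\hat W=R/P,\qquad P=\det D,\qquad R=\bar f\cdot({\rm adj}\,D)f .
$$

Here $D_{aa}=4-p_a-p_1p_2/2$ and $D_{12}=-(z_1-z_1^{-1})(z_2-z_2^{-1})/2$. It follows that

$$
2P=(p_1+2)\,p_2^2+(p_1^2-6p_1-8)\,p_2+2p_1^2-8p_1+24 . \tag{11}
$$

*Step 1: $P$ is irreducible over $\mathbb Q$ as a Laurent polynomial.* It has no nontrivial factor depending on $z_1$ alone, because $p_1+2$ and $p_1^2-6p_1-8$ have no common root. Any other factorization would survive the substitution $z_1=2$, which preserves the degree in $z_2$.

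At $z_1=2$ one has $8P=18p_2^2-67p_2+66$. Its discriminant is $-263$, so a root $p_2$ generates a quadratic field. The norm of $p_2^2-4$ in this field is $4\cdot272/18^2$, which is not a rational square. Thus $z_2^2-p_2z_2+1$ does not split over that field. Hence $z_2$ has degree four over $\mathbb Q$, and the quartic in $z_2$ is irreducible.

*Step 2: $P$ does not divide $R$.* Let $y=({\rm adj}\,D)f$. Direct expansion gives

$$
D_{22}R=y_1\bar y_1+Pf_2\bar f_2,\qquad D_{11}R=y_2\bar y_2+Pf_1\bar f_1 .
$$

Suppose that $P$ divides $R$. Since $P$ is irreducible and $\bar P=P$, it then divides $y_1$ and $y_2$.

The polynomials $2y_a$ and $2P$ have integer coefficients, and the coefficient of $z_1^2z_2$ in $2P$ is 1. By Gauss's lemma, $y/P$ has integer coefficients. It is therefore the transform of a finitely supported, integer-valued displacement $u$ with $Du=B^Tt$. For this displacement,

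$$
|Bu|^2+|B'u|^2=t\cdot Bu\le\sum_b|(Bu)_b|\le|Bu|^2 ,
$$

where the last inequality holds because each $(Bu)_b$ is an integer.

So $B'u=0$. The sum and the difference of the components of $u$ are then constant along their respective diagonals, and finite support forces $u=0$. This gives $B^Tt=0$, so $t$ is constant along every lattice line. Hence $t=0$, a contradiction.

*Step 3: $\hat W$ is singular at $q=0$.* For real $q$, $P$ vanishes only at the origin. There $P=2q_1^4+q_1^2q_2^2+2q_2^4+O(|q|^6)$ and $R=O(|q|^4)$. Expansion in the radial variable gives a convergent series $\hat W=\sum_{j\ge0}\hat W_j$. Each $\hat W_j$ is a rational function, homogeneous of degree $j$, smooth for $q\ne0$, and bounded by $C^{j+1}$ on the unit circle. Only even $j$ occur, because $\hat W$ is even.

Suppose every $\hat W_j$ were a polynomial. Its coefficients in the variables $q_1\pm iq_2$ are its Fourier coefficients on the unit circle, so they are also bounded by $C^{j+1}$. The series would then be holomorphic near $0\in\mathbb C^2$, and $R$ would vanish on the infinitely many complex zeros of $P$ in that neighborhood. Coprime polynomials in two variables have only finitely many common zeros, so this contradicts Steps 1 and 2.

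*Step 4: the tail of $W$.* Let $\hat W_j$ be the first term that is not a polynomial, and let $F(r)$ be its inverse Fourier transform on $\mathbb R^2\setminus\{0\}$. Then $F$ is real, smooth, and homogeneous of degree $-j-2$. It is not identically zero, since a distribution supported at the origin has a polynomial transform.

After a smooth cutoff near $q=0$, the polynomial terms and the region away from the origin give rapidly decaying contributions to $W$. The remainder $\sum_{i>j}\hat W_i$ has $m$th derivatives of order $|q|^{j+1-m}$. Integration by parts on dyadic shells then gives

$$
W(r)=F(r)+O(|r|^{-j-3}).
$$

The angular average of $\hat W_j$ is a multiple of $|q|^j$, which is a polynomial because $j$ is even. The Fourier transform commutes with rotations, so $F$ has zero angular average. It is therefore positive on an open cone. Any sufficiently long lattice vector $v$ in this cone satisfies Eq. (10) with $\ell=j+2$. ∎

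## IV. RESULTS

### A. Susceptibility and Entropy

**Result 1.** *Let $d\ge2$, $\kappa>0$, $\mu>0$, and $0<w\le1$. Define*

$$
T_0=\frac{w^3\mu^2}{1+2\mu},\qquad
\epsilon=\frac{d+\ln4}{4d(d-1)\,\gamma_L^2\,\ln(1+T_0/T)} . \tag{12}
$$

*For all large $L$, all $T>0$, and every $r$ with even coordinate sum,*

$$
Q(r)\ge1-\epsilon\,|r|_1 . \tag{13}
$$

*Consequently there is $c>0$, depending only on $d$ and $\kappa$, such that*

$$
\liminf_{L\to\infty}\chi_{\rm sg}\ \ge\ c\,\big[\ln(1+T_0/T)\big]^d . \tag{14}
$$

*When $\epsilon\le1$, the mean spin entropy per site is at most $h(\epsilon/2)+(\ln 4)/N$, where $h(x)=-x\ln x-(1-x)\ln(1-x)$.*

The proof compares two independent replicas $S,S'$ with the same bonds. At low temperature their energies must have nearly the same gradient with respect to the bonds. For a fixed pair of dissimilar configurations, this imposes extensively many linear conditions on the disorder. These are too unlikely to be met by any of the $4^N$ pairs.

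*Step 1: the gradients nearly agree.* Define

$$
X_b(S)=-\frac{\partial H}{\partial J_b}=\sigma_b\big[1+\mu(G\tau)_b\big].
$$

Gaussian integration by parts, as in the familiar relation between energy and link overlap for the rigid model [11], gives

$$
\mathbb E\,g_b\langle X_b\rangle=w\,\mathbb E\big[\mu G_{bb}+\beta\big(\langle X_b^2\rangle-\langle X_b\rangle^2\big)\big].
$$

By Eq. (7), $G_{bb}\ge0$ and $|X|\le\sqrt n+\mu|J|$. Since $\mathbb E|J|^2\le2n$, the Cauchy-Schwarz inequality bounds the sum over $b$ of the left side by $n(1+2\mu)$. The difference $Y=X(S)-X(S')$ thus satisfies

$$
\mathbb E\langle|Y|^2\rangle\le\frac{2nT(1+2\mu)}{w}. \tag{15}
$$

*Step 2: agreement is unlikely for a fixed pair.* Fix $S$, $S'$, and $J^0$. Then $Y=Y^0+\mu wAg$, where $Y^0$ does not depend on $g$ and

$$
A_{bb'}=G_{bb'}\,(\sigma_b\sigma_{b'}-\sigma'_b\sigma'_{b'}).
$$

The matrix $A$ is the difference of two symmetric matrices with spectra in $[0,1]$, so its eigenvalues lie in $[-1,1]$.

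For a scalar standard Gaussian $g$, real $y$ and $a$, and $\lambda>0$,

$$
\mathbb E\,e^{-\lambda(y+ag)^2/2}\le(1+\lambda a^2)^{-1/2}.
$$

Applying this along each eigenvector of $A$ shows that $\mathbb E\,e^{\Phi}\le1$ for every fixed pair, where

$$
\Phi=\tfrac12\ln\det\big(1+\lambda\mu^2w^2A^2\big)-\tfrac\lambda2|Y|^2 .
$$

*Step 3: summing over pairs.* No Boltzmann probability exceeds one. Jensen's inequality therefore gives

$$
\mathbb E\langle\Phi\rangle\le\ln\mathbb E\langle e^\Phi\rangle\le\ln\sum_{S,S'}\mathbb E\,e^\Phi\le N\ln4 . \tag{16}
$$

By concavity, $\ln(1+xa^2)\ge a^2\ln(1+x)$ for $x\ge0$ and $a^2\le1$. The logarithm of the determinant is thus at least $\ln(1+\lambda\mu^2w^2)\,{\rm Tr}A^2$. Independence of the replicas gives

$$
\langle{\rm Tr}A^2\rangle=2\sum_{b,b'}G_{bb'}^2\big(1-\langle\sigma_b\sigma_{b'}\rangle^2\big).
$$

Choose $\lambda=w/[T(1+2\mu)]$, so that $\lambda\mu^2w^2=T_0/T$. Equations (15) and (16) then combine to give

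$$
\frac1N\sum_{b,b'}G_{bb'}^2\;\mathbb E\big[1-\langle\sigma_b\sigma_{b'}\rangle^2\big]\ \le\ \frac{d+\ln4}{\ln(1+T_0/T)} . \tag{17}
$$

*Step 4: spin correlations.* Every term in Eq. (17) is nonnegative. Keep only the $4d(d-1)N$ ordered pairs of perpendicular bonds that share a site. For these, $G_{bb'}^2=\gamma_L^2$, and $\sigma_b\sigma_{b'}$ is the product of two spins across the diagonal of a square. By lattice symmetry, $1-Q(e_a\pm e_{a'})\le\epsilon$.

Let $\eta_i=S_iS_i'$. Then $1-Q(r)$ is twice the probability, over bonds and replicas, that $\eta_0\ne\eta_r$. A site $r$ with even coordinate sum can be reached from the origin in at most $|r|_1$ diagonal steps. A union bound along this path gives Eq. (13). Summing over such sites with $|r|_1\le1/(2\epsilon)$, and using Eq. (9), gives Eq. (14).

*Step 5: entropy.* Given $J$ and $S'$, the field $\eta$ determines $S$. Conditioning reduces entropy, so the mean thermal entropy of $S$ is at most the unconditional entropy of $\eta$.

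The graph of diagonals has at most two components. Specify $\eta$ by one root value per component, together with the products $\eta_i\eta_j$ along spanning trees. Each product equals $-1$ with probability at most $\epsilon/2$. Subadditivity of entropy gives the stated bound. ∎

Thus $\chi_{\rm sg}\to\infty$ and the entropy vanishes as $T\to0$, at every coupling. The scale $T_0$ increases with $\mu$ and is proportional to $\mu$ at strong coupling. Even at fixed temperature, $\chi_{\rm sg}$ diverges as $\mu\to\infty$.

Equation (17) uses no property of the lattice other than Eq. (7). Releasing the volume at zero pressure changes $\hat G$ only at $q=0$, so Result 1 also holds in that ensemble.

### B. Point-to-Set Length for $\pm J$ Bonds

When $w=0$ the bonds cannot be varied continuously, and I use a different static probe [12,13]. Draw an equilibrium configuration $S$ and hold the spins outside a finite set $V$ fixed. Re-equilibrate the spins in $V$, together with all displacements, to obtain $S'$. Let $\pi_V$ be the disorder-averaged probability that $S'\neq S$.

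The point-to-set length is the side of the smallest box centered at the origin for which the mean of $S_0S_0'$ is below $1/2$.

**Result 2.** *Let $d=2$ and $\kappa=1$, with $\pm J$ bonds. For each finite $V$ there are constants $C_V,a_V>0$ such that, for all $\mu>0$ and $T>0$,*

$$
\limsup_{L\to\infty}\pi_V\le C_V\,(T/\mu)^{a_V}. \tag{18}
$$

*In particular, the point-to-set length diverges as $T/\mu\to0$.*

The proof uses stability against two simultaneous excitations. That idea is due to Efros and Shklovskii [14] and is well known for elastic defects in glasses [15]. The lemma of Sec. III C allows it to be applied to clusters of every size and shape.

*Proof.* Fix a nonempty $K\subset V$ and a sign pattern $t$ on the set $\partial K$ of bonds with exactly one end in $K$. If $\tau=t$ on $\partial K$, flipping $K$ sends $\tau$ to $\tau-2t$. Call the resulting change in $H$ the cost $\Delta$ of the flip. Re-equilibration produces exactly this flip with probability at most $\min(1,e^{-\beta\Delta})$.

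Take $v$, $\ell$, and $c$ from the lemma, with $v$ long enough that the translates $K+mv$ are disjoint and share no boundary bond. Fix an integer $M$ and put $\omega=c/(2M^\ell)$. For large $L$,

$$
t^{(mv)}\cdot G\,t^{(m'v)}\ge\omega\qquad(1\le m<m'\le M).
$$

Let $\mathcal E_m$ be the event that $K+mv$ carries the translated pattern and has cost $\Delta_m\le\mu\omega$. By Eq. (6), on $\mathcal E_m\cap\mathcal E_{m'}$ the cost of flipping both clusters is

$$
\Delta_m+\Delta_{m'}-4\mu\;t^{(mv)}\cdot G\,t^{(m'v)}\le-2\mu\omega .
$$

The double flip is a bijection on configurations, so ${\rm Prob}(\mathcal E_m\cap\mathcal E_{m'})\le e^{-2\beta\mu\omega}$.

After the disorder average, all the events $\mathcal E_m$ have the same probability $\rho$. Inclusion-exclusion gives

$$
1\ge M\rho-\tfrac12M^2e^{-2\beta\mu\omega}.
$$

A flip costing more than $\mu\omega$ occurs with probability at most $e^{-\beta\mu\omega}$. The pair $(K,t)$ therefore contributes to $\pi_V$ at most

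$$
\rho+e^{-\beta\mu\omega}\le\frac1M+2M\exp\!\Big(-\frac{c\mu}{2TM^\ell}\Big).
$$

For $T\le\mu$, choose $M=\lceil(\mu/T)^{1/(\ell+1)}\rceil$. The right side is then at most a constant times $(T/\mu)^{1/(\ell+1)}$. Summing over the finitely many pairs $(K,t)$ proves Eq. (18). For $T>\mu$ the bound is trivial once $C_V\ge1$.

Finally, the mean of $S_0S_0'$ is at least $1-2\pi_V$, which tends to one for every fixed box. ∎

## V. SIMPLIFIED MODEL

### A. Relation to the Spring Model

The parabola behind Eq. (1) follows from Eq. (6). For $\pm J$ bonds and any fixed $S$, the vector $\tau$ is uniformly distributed over $\{\pm1\}^n$. Conditioned on $E_0$, the mean of $\tau_b\tau_{b'}$ for $b\ne b'$ is $(E_0^2-n)/[n(n-1)]$. The rows of $G$ sum to zero, so with $G_0=G_{bb}$ the mean energy shift is

$$
\Delta E=-\frac{\mu G_0}{2}\,\frac{n^2-E_0^2}{n-1}. \tag{19}
$$

In two dimensions this gives $\Delta E/(\mu N)\to-G_0[1-\frac14(E_0/N)^2]$. The ratio $1/4$ agrees with the fitted coefficients $0.13$ and $0.50$ of Ref. [9].

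Equation (1) replaces each band of states by this mean, because the measured width of a band is only of order $\mu\sqrt N$ [10]. But a variance of order $N$ already contributes extensively to the cumulant expansion of the free energy, so the width cannot be dropped in equilibrium. The replacement discards the local coupling $\gamma$ and the tail $W$, which produce Results 1 and 2.

### B. Free Energy Analysis

Equation (1) is a Gaussian ensemble for the rigid model, and the reduction below is an instance of the known equivalence of such ensembles [16].

I use the following standard facts about the rigid model [17]. For almost every bond realization, $N^{-1}\ln\sum_Se^{-\beta E_0}$ converges to a nonrandom convex function $\psi(\beta)$. The number of states with $-E_0/N$ near $x$ is $e^{Ns(x)+o(N)}$, in the large-deviation sense, with the concave entropy

$$
s(x)=\inf_\beta\,[\psi(\beta)-\beta x].
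$$

Reference [17] treats bounded interactions. Gaussian bonds follow by truncation, which changes $E_0/N$ by an arbitrarily small amount, uniformly in $S$.

Let $T_c\ge0$ be the transition temperature of the rigid model. Let $e_c$ be its energy per spin as $T$ decreases to $T_c$, and define

$$
\nu_c=\frac1{2|e_c|}. \tag{20}
$$

**Result 3.** *For $\nu,T>0$, every infinite-volume limit of the simplified model is a Gibbs state of the rigid model at the unique inverse temperature $\tilde\beta$ satisfying*

$$
\tilde\beta\,T+2\nu x=1,\qquad \psi'(\tilde\beta^-)\le x\le\psi'(\tilde\beta^+). \tag{21}
$$

*For $\nu<\nu_c$, the transition of the rigid model is reached at*

$$
T_c(\nu)=T_c\,(1-\nu/\nu_c). \tag{22}
$$

*For $\nu>\nu_c$, the supremum of $\tilde\beta$ over all $T$ is strictly less than $1/T_c$. If $T_c=0$ then $\nu_c=\nu^*$, and if $T_c>0$ then $\nu_c>\nu^*$.*

The function $s(x)+\beta(x-\nu x^2)$ is strictly concave, so $-E_0/N$ concentrates at its unique maximizer $x$. By concavity of $s$, this point also maximizes $s(x')+\tilde\beta x'$, where $\tilde\beta=\beta(1-2\nu x)$. That statement is Eq. (21). The solution is unique because $\tilde\beta T+2\nu\psi'(\tilde\beta)$ is strictly increasing.

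Now change finitely many spins, so that $E_0$ changes by $\Delta_0$. Then $\mathcal H_{\rm approx}$ changes by $(1+2\nu E_0/N)\Delta_0+\nu\Delta_0^2/N$. The Boltzmann factor for the change tends to $e^{-\tilde\beta\Delta_0}$, which proves the first assertion. The remaining assertions are derived below.

### C. Phase Diagram

If $T_c>0$, monotonicity in Eq. (21) shows that $\tilde\beta<1/T_c$ exactly when $T/T_c+2\nu|e_c|>1$. This is Eq. (22). If $T_c=0$ and $\nu<\nu_c$, then $\tilde\beta\ge(1-\nu/\nu_c)/T$, which diverges as $T\to0$.

For $\nu>\nu_c$, choose $\beta_1<1/T_c$ with $2\nu\psi'(\beta_1^-)>1$. Equation (21) then forces $\tilde\beta\le\beta_1$ at every temperature.

If $T_c=0$, then $e_c=e_{\rm gnd}$ and $\nu_c=\nu^*$. Suppose instead that $T_c>0$. For $T\ge T_c$, every arrangement of a spin and its neighbors has conditional probability bounded below, at sites where the nearby bonds are bounded. A positive density of spins on one sublattice therefore oppose a local field that is bounded away from zero. Flipping them lowers the energy extensively. Hence $|e_c|<|e_{\rm gnd}|$ and $\nu_c>\nu^*$. ∎

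The simplified model and the spring model thus behave in opposite ways at strong coupling. For $\nu>\nu^*$, $\tilde\beta$ stays bounded, so $\pi_V$ stays bounded away from zero and $x\to1/(2\nu)$ as $T\to0$. Concavity of $s$ then gives a residual entropy of at least $(1-\nu^*/\nu)\ln2$ per spin. As $\nu\to\infty$, $\tilde\beta\to0$ uniformly in $T$, and the spins become independent. Results 1 and 2 exclude this behavior in the spring model.

## VI. CONCLUSIONS

In the harmonic limit, the critical coupling predicted in Refs. [9,10] does not exist for Gaussian bonds or for any Gaussian broadening of $\pm J$ bonds, in any dimension $d\ge2$. Any nonzero resistance to shear forces the spin-glass susceptibility to diverge at or above zero temperature. For unbroadened bonds on the original lattice, every finite region becomes fixed by its surroundings as $T/\mu\to0$. The critical coupling is a property of the simplified model, where its value is $1/(2|e_c|)$.

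Several questions remain open. The results do not decide whether the transition in $d\ge3$ occurs at positive temperature, which is unproved even for the rigid model [18]. For unbroadened bonds I have proved that the point-to-set length diverges, but not that $\chi_{\rm sg}$ does. The logarithmic rate in Eq. (14) is unlikely to be optimal, and the constants make it an asymptotic statement. The anharmonic corrections at the finite distortion $\alpha/(kr_0)=0.1$ used in the earlier simulations are also not covered.
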